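\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathscr F}
\newcommand{\RR}{\mathscr R}
\newcommand{\ks}{\kappa_\sigma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title[Injectivity and maximal Albanese dimension]{Abundance over varieties with maximal Albanese dimension via an injectivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

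\begin{document}

\begin{abstract}
Hu proved that a log canonical divisor which is abundant over a variety with maximal Albanese dimension is abundant, and that its Kodaira dimension is subadditive. We give a short proof of this theorem from generic vanishing and a single application of the injectivity theorem of Esnault--Viehweg, Ambro and Fujino. It uses no minimal model program, no canonical bundle formula and no analytic extension theorem. The proof of subadditivity does not need the abundance hypothesis, as we record in Section \ref{rem-conj}.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,B)$ be a complex projective log canonical (lc) pair and let $f\colon X\to Z$ be a surjective morphism onto a normal variety, with very general fiber $F$. The \emph{log Iitaka conjecture} is the inequality
\begin{equation}\label{iitaka}
\kappa(K_X+B)\ge \kappa(K_F+B_F)+\kappa(Z).
\end{equation}
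Here $K_F+B_F=(K_X+B)|_F$, and $\kappa(Z)$ is computed on a smooth model.

Suppose that $Z$ has \emph{maximal Albanese dimension}, that is, the Albanese morphism of a smooth model of $Z$ is generically finite onto its image. For klt pairs, \eqref{iitaka} is then a theorem of Cao and P\u{a}un \cite{CP}, whose proof was simplified by Hacon, Popa and Schnell \cite{HPS}. For klt pairs with $K_X+B$ big over $Z$, Birkar and Chen \cite{BC} had earlier constructed a good minimal model. This paper is about the corresponding abundance statement for lc pairs.

\medskip
\textbf{Abundance.}
We give a new proof of the following theorem of Hu \cite[Theorem 1.1]{Hu}.

\begin{thm}[=Theorem \ref{m-thm'}]\label{m-thm}
Let $(X,B)$ be a projective lc pair, $Z$ a normal variety with maximal Albanese dimension, and $f\colon X\to Z$ a surjective morphism. If $K_X+B$ is abundant over $Z$, then $K_X+B$ is abundant and \eqref{iitaka} holds.
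\end{thm}

The proof in \cite{Hu} uses two canonical bundle formulas and the minimal model program for dlt pairs to reduce to \cite{BC}, which depends in turn on the analytic extension theorem of \cite{DHP}. Hashizume \cite{Has} later proved \eqref{iitaka} over any base when $K_F+B_F$ is abundant. For klt pairs, questions of this kind can also be treated with the Chen--Jiang decomposition of pluricanonical direct images \cite{Jiang,Meng}, but this decomposition fails for lc pairs \cite{BA}. Finally, recent preprints of OpenAI prove log abundance \cite{OAI1} and orbifold subadditivity \cite{OAI2} in general, and Hu, Ji and Liu \cite{HJL} give a shorter proof of the existence of good minimal models. These results contain Theorem \ref{m-thm}, but at a much higher cost: \cite{HJL} needs the minimal model program, an extension theorem for dlt pairs and a proof of the nonvanishing conjecture.

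We use none of these results. Our main inputs are the injectivity theorem (Theorem \ref{inj}) and the basic facts on direct images of log pluricanonical bundles due to Popa--Schnell and Shibata (Theorem \ref{gv}). They rest on Hodge theory and on theorems of Simpson's type \cite{Sim} about torsion points. In this sense the proof is algebraic; compare \cite[Remark 3.7]{Hu}.

\medskip
\textbf{Pairs of Kodaira dimension zero.}
We deduce Theorem \ref{m-thm} by applying the next statement to a fiber of the Iitaka fibration.

\begin{prop}[See Proposition \ref{key}]\label{m-prop}
Let $(X,B)$ be a projective log smooth pair with $\kappa(K_X+B)=0$. Write $K_X+B\sim_\Q E\ge0$, and suppose that $B+E$ has simple normal crossing support. Then the Albanese morphism $a\colon X\to A$ satisfies $a_*\OO_X(mE)=\OO_A$ whenever $m\ge 0$ and $mE$ is integral.
\end{prop}

The strategy is as follows. By generic vanishing, $a_*\OO_X(mE)$ is a unipotent vector bundle for divisible $m$. This step and the passage to the Iitaka fibers follow \cite[\S\S4--5]{HPS}, which is the work closest to ours and builds on ideas of Chen and Hacon \cite{Hacon,CH}. The difficulty is to show that the bundle has rank one, and \cite{HPS} does this with singular Hermitian metrics. We note instead that rounding $E-B$ gives one effective divisor $L$ such that
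$$
H^1(X,\OO_X(L))\longrightarrow H^1(X,\OO_X(mE))
$$
is injective for all large $m$. It follows that $\OO_X(mE)/\OO_X(L)$ has no global sections. A unipotent bundle has no nonzero map to a sheaf without global sections, so $a_*\OO_X(mE)=a_*\OO_X(L)$ is independent of $m$. It is therefore a sheaf of algebras, and the trace shows that it is $\OO_A$. This argument is the new point of the paper. The idea of applying Hodge theory to thickenings of a pluricanonical divisor is familiar from Kawamata's proof of Miyaoka's abundance theorem for threefolds of numerical dimension one \cite{Kaw}.

\medskip
\textbf{A remark on the log Iitaka conjecture.}
The same proof gives the statement conjectured in \cite[Conjecture 1.11]{Hu}.

\begin{cor}[=Corollary \ref{cor'}]\label{cor}
Inequality \eqref{iitaka} holds for every projective lc pair $(X,B)$ when $Z$ has maximal Albanese dimension.
\end{cor}

This statement is also covered by \cite{OAI2}, so only its proof is new. In particular we recover the theorem of Cao and P\u{a}un without singular metrics.

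\section{Preliminaries}\label{preliminaries}

The ground field is $\C$, and divisors have rational coefficients. In an expression such as $h^0(X,mD+M)$, the divisor $M$ is Cartier and $m$ is an integer for which $mD$ is Cartier.

\medskip
\textbf{Pairs.}
We follow \cite{KM} for singularities of pairs. A \emph{boundary} is a divisor with coefficients in $[0,1]$. A pair $(X,B)$ is \emph{log smooth} if $X$ is smooth and $B$ is a boundary with simple normal crossing (snc) support. Such a pair is lc.

\medskip
\textbf{Numerical dimension.}
Let $D$ be a $\Q$-Cartier divisor on a normal projective variety $X$. Nakayama's \emph{numerical dimension} $\ks(D)$ is the largest integer $k\ge0$ such that
$$
\limsup_{m\to\infty}\ h^0(X,mD+M)/m^k>0
$$
for some $M$; it is $-\infty$ if there is no such $k$. It is enough to let $M$ run through the multiples of one very ample divisor. Allowing only $M=0$ gives the Iitaka dimension $\kappa(D)$, so $\kappa(D)\le\ks(D)$. We call $D$ \emph{abundant} if $\kappa(D)=\ks(D)$. If $X$ is smooth and $\ks(D)=0$, then for each $M$ the numbers $h^0(X,mD+M)$, $m>0$, are bounded \cite[V.1.12]{Nak}.

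\medskip
\textbf{Fibers.}
Let $f\colon X\to Z$ be a morphism of projective varieties with $X$ normal. By a \emph{fiber} of $f$ we mean a fiber of its Stein factorization. Thus the fiber $F$ through $x\in X$ is the connected component of $f^{-1}(f(x))$ containing $x$. By semicontinuity, $\dim F$, $\kappa(D|_F)$ and $\ks(D|_F)$ are constant for \emph{very general} $x$, that is, outside a countable union of proper closed subsets. As usual, these are the values meant by the invariants of a general fiber (see also Remark \ref{rem-general}). We say that $D$ is \emph{abundant over $Z$} if $D|_F$ is abundant for a very general fiber $F$. If $(X,B)$ is log smooth and $F$ is general, then $(F,B|_F)$ is log smooth and $(K_X+B)|_F=K_F+B|_F$.

\medskip
\textbf{Log smooth models.}
Let $\pi\colon X'\to X$ be a log resolution of a projective lc pair $(X,B)$, and let $B'$ be the sum of the strict transform of $B$ and the reduced exceptional divisor. We call $(X',B')$ a \emph{log smooth model}. The divisor $K_{X'}+B'-\pi^*(K_X+B)$ is effective and exceptional. Hence passing to $(X',B')$ changes neither $\kappa$ nor $\ks$ of the log canonical divisor, either on $X$ or on a very general fiber of a morphism from $X$.

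\medskip
\textbf{Iitaka fibrations.}
Suppose that $\kappa(K_X+B)\ge0$. After passing to a log smooth model, $D=K_X+B$ has the following properties.

\begin{itemize}
\item $D\sim_\Q E\ge 0$, where $B+E$ has snc support.
\item There is a surjective morphism $h\colon X\to T$ onto a projective variety with $\dim T=\kappa(D)$, and $\kappa(D|_G)=0$ for a very general fiber $G$.
\item $|lD-h^*H|\neq\emptyset$ for some $l>0$ and some ample Cartier divisor $H$ on $T$.
\end{itemize}

To arrange this, take $l$ large and divisible, resolve both the base ideal and one member of $|lD|$, and let $h$ be the Stein factorization of the morphism given by the moving part \cite[\S2.1.C]{Laz}.

\medskip
\textbf{GV-sheaves and unipotent bundles.}
For a coherent sheaf $\FF$ on an abelian variety $A$, put
$$
V^i(\FF)=\{P\in\Pic^0(A)\mid H^i(A,\FF\otimes P)\ne0\}.
$$
Then $\FF$ is a \emph{GV-sheaf} if $\codim V^i(\FF)\ge i$ for all $i$. It is a \emph{unipotent bundle} if it has a finite filtration with all quotients isomorphic to $\OO_A$. We use two standard consequences of the Fourier--Mukai equivalence (\cite{Mukai,Hacon}; see \cite[\S7]{HPS}).

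\begin{itemize}
\item A nonzero GV-sheaf $\FF$ has $V^0(\FF)\neq\emptyset$.
\item A GV-sheaf $\FF$ with $V^0(\FF)=\{\OO_A\}$ is a unipotent bundle.
\end{itemize}

Since $\operatorname{Hom}(\OO_A,\mathscr G)=H^0(A,\mathscr G)$, induction on the rank gives
\begin{equation}\label{unip}
\FF\text{ unipotent and }H^0(A,\mathscr G)=0\quad\Longrightarrow\quad \operatorname{Hom}(\FF,\mathscr G)=0.
\end{equation}

\section{Proof of the main theorem}\label{proof}

We first state the two theorems on which the proof rests. The first goes back to Esnault and Viehweg \cite[\S5]{EV}, and comes from the degeneration of a logarithmic Hodge to de Rham spectral sequence.

\begin{thm}[{\cite[Theorem 2.3]{Amb}, \cite[Theorem 1.4]{Fuj1}}]\label{inj}
Let $(X,\Delta)$ be a projective log smooth pair and $L\sim_\Q K_X+\Delta$ a Cartier divisor. If $N$ is an effective Cartier divisor with $\Supp N\subset\Supp\Delta$, then
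$$
H^q(X,\OO_X(L))\longrightarrow H^q(X,\OO_X(L+N))
$$
is injective for every $q$.
\end{thm}

\begin{thm}\label{gv}
Let $(X,B)$ be a projective log smooth pair and $m$ a positive integer such that $mB$ is integral. Let $g\colon X\to Y$ be a morphism to a projective variety of dimension $n$, and put $\FF=g_*\OO_X(m(K_X+B))$.
\begin{enumerate}
\item \textup{\cite[Variant 1.6]{PS}} If $H$ is very ample on $Y$, then $\FF\otimes\OO_Y(m(n+1)H)$ is globally generated.
\item \textup{\cite[Variant 5.5]{PS}} If $Y$ is an abelian variety, then $\FF$ is a GV-sheaf.
\item \textup{\cite[Theorem 1.3]{Shi}} If $Y$ is an abelian variety, then $V^0(\FF)$ is a finite union of torsion translates of abelian subvarieties. In particular, torsion points are dense in $V^0(\FF)$.
\end{enumerate}
\end{thm}

\begin{lem}[{Nonvanishing; cf.\ \cite[\S5]{HPS}}]\label{nonvanishing}
Let $(X,B)$ be a projective log smooth pair and $a\colon X\to A$ a morphism to an abelian variety, with very general fiber $F$. If $\kappa(K_F+B_F)\ge0$, then $\kappa(K_X+B)\ge0$.
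\end{lem}

\begin{proof}
For sufficiently divisible $m$, the GV-sheaf $a_*\OO_X(m(K_X+B))$ is nonzero. Its locus $V^0$ is therefore nonempty and contains a torsion point $P$. A suitable power of a nonzero section of $\OO_X(m(K_X+B))\otimes a^*P$ is a section of a multiple of $K_X+B$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
Let $(X,B)$ be a projective log smooth pair with $\kappa(K_X+B)=0$. Write $K_X+B\sim_\Q E\ge0$, and suppose that $B+E$ has snc support. Let $a\colon X\to A$ be a morphism to an abelian variety, with Stein factorization $X\xrightarrow{g}Y\to A$. Then $Y$ is an abelian variety, and
$$
g_*\OO_X(mE)=\OO_Y
$$
whenever $m\ge0$ and $mE$ is integral. If $a$ is the Albanese morphism, then $Y=A$.
\end{prop}

\begin{proof}
Assume first that $a$ is the Albanese morphism. Let $m$ be large and divisible, so that $m(K_X+B)\sim mE$, and put $\FF_m=a_*\OO_X(mE)$. Then $h^0(A,\FF_m)=1$.

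\emph{Step 1: $\FF_m$ is unipotent} (cf.\ \cite[\S4]{HPS}).
Let $P\in V^0(\FF_m)$ be a torsion point, and let $E'$ be the divisor of a nonzero section of $\OO_X(mE)\otimes a^*P$. Since $E'\sim_\Q mE$ and $\kappa(E)=0$, we have $E'=mE$. So $a^*P$ is trivial, and hence so is $P$. By Theorem \ref{gv}, $\FF_m$ is a GV-sheaf with $V^0(\FF_m)=\{\OO_A\}$. Thus it is a unipotent bundle.

\emph{Step 2: $\FF_m$ is independent of $m$.}
Write $E=\sum e_iE_i$ with distinct prime divisors $E_i$ and $e_i>0$, and let $b_i\in[0,1]$ be the coefficient of $E_i$ in $B$. Put
$$
L=\sum\bigl(\lfloor e_i-b_i\rfloor+1\bigr)E_i,\qquad \Delta=B+L-E.
$$
Then $L\sim_\Q K_X+\Delta$, and $L\ge0$ because $e_i-b_i>-1$. The coefficient of $E_i$ in $\Delta$ is $1-\{e_i-b_i\}\in(0,1]$, and the other coefficients are those of $B$. So $(X,\Delta)$ is log smooth and $\Supp E\subset\Supp\Delta$. As $m$ is large, $N=mE-L$ is effective. Consider
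$$
0\longrightarrow\OO_X(L)\longrightarrow\OO_X(mE)\longrightarrow\OO_N(mE)\longrightarrow0.
$$
The first map is bijective on $H^0$, since $L\ge0$ and $h^0(X,mE)=1$. It is injective on $H^1$ by Theorem \ref{inj}. Hence $H^0(X,\OO_N(mE))=0$. By \eqref{unip} the map $\FF_m\to a_*\OO_N(mE)$ is zero, which means that $\FF_m=a_*\OO_X(L)$.

\emph{Step 3: $\FF_m=\OO_A$.}
Let $U=X\setminus\Supp E$. The sheaf of $\OO_A$-algebras $\RR=(a|_U)_*\OO_U$ is the increasing union of the $\FF_m$. So $\RR=\FF_m$ by Step 2. In particular $\RR$ is locally free of finite positive rank, and its trace gives a splitting $\RR=\OO_A\oplus\RR_0$. As $h^0(A,\RR)=1$, we have $H^0(A,\RR_0)=0$. By \eqref{unip} the projection $\RR\to\RR_0$ is zero, so $\RR=\OO_A$. Finally, $\OO_A\subset a_*\OO_X(kE)\subset\RR$ whenever $k\ge0$ and $kE$ is integral. This proves the proposition for the Albanese morphism.

An arbitrary $a$ is, up to translation, the Albanese morphism followed by a homomorphism $\Alb(X)\to A$. Let $p\colon\Alb(X)\to Y$ be the quotient by the identity component of the kernel, and let $g\colon X\to Y$ be the induced morphism. Since $p_*\OO_{\Alb(X)}=\OO_Y$, we get $g_*\OO_X(kE)=\OO_Y$ for all $k$ as above. As $Y\to A$ is finite, the case $k=0$ shows that $X\to Y\to A$ is the Stein factorization.
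\end{proof}

To pass from this proposition to numerical dimensions we need two lemmas on counting sections. Statements like the first are usually derived from the negativity of degenerate divisors (see \cite[III.5]{Nak}, \cite{Lai}). We use Cramer's rule instead.

\begin{lem}\label{cramer}
Let $g\colon X\to Y$ be a morphism of smooth projective varieties with very general fiber $W$. Let $E\ge0$ be a divisor such that $g_*\OO_X(mE)=\OO_Y$ whenever $m\ge0$ and $mE$ is integral. Then $\kappa(E|_W)=0$. If moreover $\ks(E|_W)=0$, then $\ks(E)=0$.
\end{lem}

\begin{proof}
The case $m=0$ shows that $g$ is surjective with geometrically integral generic fiber. The rank of $g_*\OO_X(mE+M)$ is $h^0(W,(mE+M)|_W)$, and taking $M=0$ gives $\kappa(E|_W)=0$.

Put $U=X\setminus\Supp E$, so that $(g|_U)_*\OO_U=\OO_Y$. Then $g(U)$ contains the generic point of every prime divisor $\Gamma\subset Y$. Otherwise the inverse of a local equation of $\Gamma$ would be a section of $(g|_U)_*\OO_U$ near that point. Since $g$ is flat over points of codimension at most one, the same holds for $g(U^\circ)$, where $U^\circ\subset U$ is the open set on which $g$ is flat.

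Suppose that $\ks(E|_W)=0$, and fix a very ample divisor $M$ on $X$. It suffices to show that
$$
S=H^0(U,\OO_X(M))=\bigcup_m H^0(X,\OO_X(mE+M))
$$
is finite dimensional over $\C$. The ranks of the sheaves $g_*\OO_X(mE+M)$ are bounded. So, among the rational sections of $\OO_X(M)$, the $\C(Y)$-span of $S$ has a finite basis $s_1,\dots,s_r\in S$. Write each $s\in S$ as $\sum\phi_is_i$ with $\phi_i\in\C(Y)$. We will bound the poles of the $\phi_i$ independently of $s$.

The $r$-fold product $U^\circ\times_Y\dots\times_YU^\circ$ is flat over $Y$ with integral generic fiber, so it is a variety. Let $Q$ be its normalization, with projections $p_j\colon Q\to U^\circ$, and put
$$
\delta=\det(p_j^*s_i)\in H^0\Bigl(Q,\bigotimes_{j=1}^r p_j^*\OO_X(M)\Bigr).
$$
Over the generic point of $Y$ this is $\sum_\tau\sgn(\tau)\,s_{\tau(1)}\otimes\dots\otimes s_{\tau(r)}$, which is nonzero by the K\"unneth formula. Replacing $s_i$ by $s$ in the determinant gives $\phi_i\delta$. Hence $\phi_i\delta$ is regular on $Q$.

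For each prime divisor $\Gamma\subset Y$, the image of $Q$ contains the generic point of $\Gamma$. So we can fix a component $\Gamma'$ of the pullback of $\Gamma$ to $Q$ which dominates $\Gamma$. Regularity of $\phi_i\delta$ along $\Gamma'$ shows that $\phi_i$ has a pole of order at most $\ord_{\Gamma'}\delta$ along $\Gamma$. The sum $\Theta=\sum_\Gamma(\ord_{\Gamma'}\delta)\Gamma$ is finite and independent of $s$. Therefore $\dim_\C S\le r\cdot h^0(Y,\Theta)$.
\end{proof}

The second lemma is known: (1) is easy addition, and for (2) compare \cite[V.4]{Nak} and \cite{Fuj2}. We include the short proofs.

\begin{lem}\label{addition}
Let $h\colon X\to T$ be a morphism of projective varieties with $X$ smooth. Let $G$ be a very general fiber, $n=\dim h(X)$, and $D$ a divisor on $X$.
\begin{enumerate}
\item We have $\kappa(D)\le\kappa(D|_G)+n$ and $\ks(D)\le\ks(D|_G)+n$.
\item Suppose that $D=K_X+B$ with $(X,B)$ log smooth, and that $|lD-h^*H|\ne\emptyset$ for some $l>0$ and some ample Cartier divisor $H$ on $T$. Then $\ks(D)=\ks(D|_G)+n$.
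\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $n>0$ and, by Stein factorization, that $h_*\OO_X=\OO_T$. For a Cartier divisor $M$ put $r_m=h^0(G,(mD+M)|_G)$.

(1) The multiplicity of an effective divisor at a point is at most its degree in a fixed projective embedding of $X$. So a nonzero section of $mD+M$ vanishes to order at most $cm$ along $G$, for an integer $c$ independent of $m>0$. The conormal bundle of $G$ is trivial of rank $n$. Filtering by the order of vanishing along $G$ therefore gives
$$
h^0(X,mD+M)\le\binom{cm+n}{n}\,r_m,
$$
and both inequalities follow.

(2) Multiplying $l$ and $H$ by the same integer, we may assume that $H$ is very ample. Let $M$ be a general member of a very ample linear system. Theorem \ref{gv}(1), applied to $(X,B+\frac1mM)$, shows that $h_*\OO_X(mD+M)\otimes\OO_T(m(n+1)H)$ is globally generated. This sheaf has rank $r_m$, so it contains $\OO_T^{\oplus r_m}$. With $c'=1+l(n+2)$ we obtain
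$$
h^0(X,c'mD+M)\ge h^0\bigl(X,mD+M+m(n+2)h^*H\bigr)\ge r_m\,h^0(T,mH).
$$
Thus $\ks(D)\ge\ks(D|_G)+n$, and (1) gives equality.
\end{proof}

\begin{thm}\label{m-thm'}
Let $(X,B)$ be a projective lc pair, $Z$ a normal variety with maximal Albanese dimension, and $f\colon X\to Z$ a surjective morphism with very general fiber $F$. If $K_X+B$ is abundant over $Z$, then $K_X+B$ is abundant and
$$
\kappa(K_X+B)\ge\kappa(K_F+B_F)+\kappa(Z).
$$
\end{thm}

\begin{proof}
\emph{Step 1: the fibers.}
We may assume that $Z$ is smooth and $(X,B)$ is log smooth. Put $D=K_X+B$. Let $\beta\colon Z\to A$ be the Albanese morphism and put $a=\beta\circ f$. As $\beta$ is generically finite onto its image, $a$ and $f$ have the same fiber through a general point.

If $\kappa(D|_F)=-\infty$, the inequality is trivial. In this case abundance of $D|_F$ gives $\ks(D)=-\infty$ by Lemma \ref{addition}(1), so $D$ is abundant.

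Assume from now on that $\kappa(D|_F)\ge0$. Then $\kappa(D)\ge0$ by Lemma \ref{nonvanishing}. After passing to a higher model, we take $E$ and the Iitaka fibration $h\colon X\to T$ as in Section \ref{preliminaries}. Fix a very general point $x\in X$. Let $F$, $G$ and $W$ be the fibers through $x$ of $a$, of $h$ and of $(a,h)\colon X\to A\times T$ respectively. The fibers of $h|_F$ and of $a|_G$ are fibers of $(a,h)$. A countable union of closed subsets which misses $x$ also misses very general points of $F$ and of $G$. So $\dim W$, $\kappa(D|_W)$ and $\ks(D|_W)$ are also the invariants of the very general fibers of $h|_F$ and of $a|_G$.

Let $G\to Y\to A$ be the Stein factorization of $a|_G$. Proposition \ref{key} applies to $(G,B|_G)$ and $E|_G$. Thus $Y$ is an abelian variety, and Lemma \ref{cramer} applies to $G\to Y$ and $E|_G$. In particular $\kappa(D|_W)=0$. Lemma \ref{addition}(1) for $h|_F$ now gives
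\begin{equation}\label{eq-F}
\kappa(D|_F)\le\dim h(F)=\dim F-\dim W.
\end{equation}

\emph{Step 2: abundance.}
A member of $|lD-h^*H|$ not passing through $x$ restricts to an effective divisor on $F$, so Lemma \ref{addition}(2) applies to $h|_F$. Together with the abundance of $D|_F$ and \eqref{eq-F}, it gives
$$
\ks(D|_W)+\dim h(F)=\ks(D|_F)=\kappa(D|_F)\le\dim h(F).
$$
Hence $\ks(D|_W)=0$, and then $\ks(D|_G)=0$ by Lemma \ref{cramer}. By Lemma \ref{addition}(1) for $h$, we get $\ks(D)\le\dim T=\kappa(D)$. So $D$ is abundant.

\emph{Step 3: subadditivity.}
Being the image of $Y$, the variety $a(G)$ is a translate of an abelian subvariety $A_0\subset A$. Let $V$ be the fiber of $Z\to A/A_0$ through $f(x)$. Since $A$ has only countably many abelian subvarieties and $x$ is very general, $V$ is a very general fiber of this morphism. In particular $V$ is smooth and irreducible, and $K_Z|_V=K_V$.

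We have $f(G)\subset V$ and $\beta(V)\subset a(G)$. Also $\beta|_V$ is generically finite onto its image, because $\beta$ is quasi-finite at $f(x)$. Hence $\dim V\le\dim a(G)\le\dim f(G)$, so that
$$
V=f(G),\qquad \dim V=\dim Y=\dim G-\dim W.
$$
The subfield $\C(V)$ of $\C(G)$ is algebraic over $\C(a(G))$, so it lies in $\C(Y)$. This gives a generically finite dominant map $Y\dashrightarrow V$, and so $\kappa(V)\le\kappa(Y)=0$. Lemma \ref{addition}(1) for $Z\to A/A_0$ and $K_Z$ yields
\begin{equation}\label{eq-Z}
\kappa(Z)\le\dim Z-\dim V=\dim Z-\dim G+\dim W.
\end{equation}
Adding \eqref{eq-F} and \eqref{eq-Z}, we conclude that
\[
\kappa(D|_F)+\kappa(Z)\le\dim X-\dim G=\kappa(D).\qedhere
\]
\end{proof}

\begin{rem}\label{rem-general}
The inequality in Theorem \ref{m-thm'} extends to all fibers over a dense Zariski open subset of $Z$. Indeed, $\kappa(K_F+B_F)\le\ks(K_F+B_F)$, and the right side is constant in a log smooth family by \cite[Theorem 1.8]{HMX}. By relative abundance it equals the very general value of $\kappa(K_F+B_F)$.
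\end{rem}

\section{A remark on the log Iitaka conjecture}\label{rem-conj}

In the proof of Theorem \ref{m-thm'}, relative abundance served only to show that $K_X+B$ is abundant.

\begin{cor}\label{cor'}
Let $(X,B)$ be a projective lc pair, $Z$ a normal variety with maximal Albanese dimension, and $f\colon X\to Z$ a surjective morphism with very general fiber $F$. Then $\kappa(K_X+B)\ge\kappa(K_F+B_F)+\kappa(Z)$.
\end{cor}

\begin{proof}
We may assume that $\kappa(K_F+B_F)\ge0$. This is all that was used about $F$ to obtain \eqref{eq-F} and \eqref{eq-Z}, and their sum is the assertion.
\end{proof}

The following well-known example (cf.\ \cite[Example 4.5]{Hu}) shows that the conclusions of generic vanishing do not by themselves imply the corollary. It also shows where Step 2 of Proposition \ref{key} needs log canonicity.

\begin{exa}
Let $\mathscr U$ be the nonsplit extension of $\OO_A$ by $\OO_A$ on an elliptic curve $A$. Let $a\colon X=\mathbb P(\mathscr U)\to A$ be the associated ruled surface and $C$ the section with $\OO_X(C)\cong\OO_X(1)$. Then $K_X\sim-2C$. Take $B=3C$, which is not a boundary, so that $K_X+B\sim E=C$. The sheaf $a_*\OO_X(mE)=\operatorname{Sym}^m\mathscr U$ is unipotent with $h^0=1$. So it satisfies the conclusions of Theorem \ref{gv} and of Step 1 of Proposition \ref{key}. Yet its rank is $m+1$, and
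$$
\kappa(K_X+B)=0<1=\ks(K_X+B)=\kappa(K_F+B_F).
$$
Here the divisor of Step 2 is $L=-C$. It fails to be effective because the coefficient of $B$ is too large.
\end{exa}

\end{document}
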